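# The residue complex as a cellular chain complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Yekutieli's *Residues and differential operators on schemes*. That theorem constructs the residue complex of a scheme of finite type over a field, with its traces, proper duality, étale pullbacks and duals of differential operators. We filter a coherent sheaf by dimension of support, dualize the resulting cellular cochain complex, and pass to the limit over all filtrations. The limit is an exact functor, and the residue complex represents it. The proof rests on the cohomology of line bundles on projective space and assumes no duality theory.

## 1. Introduction

Let $k$ be a field. A *scheme* is a $k$-scheme of finite type, not necessarily separated or reduced, with structure map $\pi$. We write $V^*=\operatorname{Hom}_k(V,k)$ and $\dim x=\dim\overline{\{x\}}$. For a sheaf, $\dim M$ is the dimension of its support, with $\dim 0=-1$.

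Let $J(x)$ be an injective hull of $k(x)$ over $\mathcal O_{X,x}$, viewed as a constant sheaf on $\overline{\{x\}}$. We call a complex $K$ *residual* if it has coherent cohomology and $K^{-q}\cong\bigoplus_{\dim x=q}J(x)$ for all $q$. Its summand $K(x)$ at $x$ is canonical, since it is the stalk of $K^{-q}$ at $x$.

**Theorem.** The construction of §§2–3 assigns to each scheme $X$ a canonical complex $(K_X,\delta)$, with $K_{\operatorname{Spec}k}=k$, having the following properties.

**(a)** $K_X$ is residual.

**(b)** Every morphism $f:X\to Y$ has a graded $\mathcal O_Y$-linear trace $\operatorname{Tr}_f:f_*K_X\to K_Y$, and traces are transitive. If $f$ is proper, then $\operatorname{Tr}_f$ is a chain map, and for $M\in D^b_c(X)$ it induces an isomorphism
$$\theta_f(M):Rf_*R\mathcal Hom(M,K_X)\to R\mathcal Hom(Rf_*M,K_Y).$$
In particular $\operatorname{Hom}_{D(X)}(M,K_X)\cong\operatorname{Hom}_{D(Y)}(Rf_*M,K_Y)$.

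**(c)** If $f$ is finite, the trace induces an isomorphism of complexes $f_*K_X\cong\mathcal Hom(f_*\mathcal O_X,K_Y)$.

**(d)** For étale $g:U\to X$ there are canonical, transitive isomorphisms $\rho_g:g^*K_X\to K_U$.

**(e)** If $X$ is smooth of pure dimension $n$, there is a canonical quasi-isomorphism $\Omega^n_{X/k}[n]\to K_X$.

**(f)** Put $M^\vee=\mathcal Hom(M,K_X)$. A differential operator $D:M\to N$ of order $\le d$ between arbitrary $\mathcal O_X$-modules has a dual $D^\vee:N^\vee\to M^\vee$ such that:

1. $D^\vee$ is a differential operator of order $\le d$;
2. $D^\vee$ is a chain map;
3. $(D'D)^\vee=D^\vee D'^\vee$;
4. $D^\vee\phi=\phi\circ D$ if $D$ is $\mathcal O_X$-linear;
5. the evaluation maps $M\to M^{\vee\vee}$ and $N\to N^{\vee\vee}$ intertwine $D$ and $D^{\vee\vee}$.

**(g)** There are canonical isomorphisms $\zeta_X:K_X\to\pi^!k$ in $D(X)$, compatible with proper traces and étale pullbacks.

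### Previous proofs

Residual complexes and their traces are due to Grothendieck and Hartshorne [RD]; see also [Co]. Yekutieli [Y3] proves the theorem for perfect $k$. His model of $K_X$ depends on residues in topological local fields [Y1] and on Beilinson completion algebras [Y2]. There are three other main approaches.

- Sastry [Sa1, Sa2], Huang [Hu] and Lipman–Nayak–Sastry [LNS] give concrete constructions based on local residues and their compatibilities.
- Yekutieli–Zhang [YZ] and Ornaghi–Singh–Yekutieli [OSY] use rigid dualizing complexes, based on a derived squaring operation.
- One can construct $\pi^!k$ abstractly, following Deligne [RD, Appendix], Neeman [Ne], Clausen–Scholze [Sc] or Jiang [Ji]. One must then prove that it is a dualizing complex and convert it to a residual complex by the Cousin theory of [RD, IV–VI].

These approaches also treat bases more general than a field. For (f), [Y3] records two further arguments: one due to Saito in characteristic zero, and one using Frobenius in characteristic $p$.

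### What is new

The contribution is the construction (1) below and the resulting proof. To my knowledge the construction is new. In it, $\delta^2=0$ holds because consecutive connecting homomorphisms compose to zero. The residue theorem for projective schemes holds because connecting homomorphisms are natural. Duality is the comparison of cellular and ordinary cohomology.

We therefore need no residue symbols, changes of coefficient field, residue theorem for curves, local duality, Nagata compactification or Brown representability. The functor $f^!$ appears only in the comparison (g).

We replace Yekutieli's model, so we do not use or rederive his defining formula for $\delta$ through higher local fields. The two models are canonically isomorphic (§6), and §4 recovers the description of $K(x)$ by differential forms.

Several ideas are borrowed. On a curve, (1) gives Weil's differentials [We]. Limits over coherent subsheaves occur in Deligne's appendix to [RD]. Cellular filtrations of varieties come from work of Beilinson and Nori on constructible sheaves [No]. Testing isomorphisms at closed points follows Sastry's appendix to [Y1]. The two projections from a neighbourhood of the diagonal are used as in Berthelot's costratifications [Be] and de Jong's note [dJ]; see [JKL] for the smooth case.

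### Tools

We use basic coherent cohomology [Ha, III.1–8], coherence of proper direct images, Artin–Rees, Noether normalization, and these standard facts.

- **Representability** [Ga, II.4]. Left exact contravariant additive functors from $\operatorname{Coh}X$ to abelian groups are equivalent to quasi-coherent sheaves, via $K\mapsto\operatorname{Hom}(-,K)$. A functor $W$ is represented by the filtered colimit of the sheaves $M$ over all pairs $(M,w\in W(M))$. If $W$ is exact, $K$ is injective by Baer's criterion.
- **Injectives** [RD, II.7]. An injective quasi-coherent sheaf is a direct sum of sheaves $J(x)$, and is injective among all $\mathcal O_X$-modules.
- **Chow's lemma** [St, 0200]. If $Z\to Y$ is proper, there is a projective morphism $Z'\to Z$, an isomorphism over a dense open subset, with $Z'$ projective over $Y$.
- **Local structure** [St, 00UE, 054L, 056U]. An étale map is locally an open immersion followed by a finite free map. A smooth scheme is locally étale over affine space, and its closed points with residue field separable over $k$ are dense.

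Call a complex $K$ *pure* if each $K^{-q}$ is an injective quasi-coherent sheaf whose nonzero local sections have support of dimension exactly $q$. Residual complexes are pure.

**Lemma 1.** Let $K$ be pure. Let $L$ be a complex such that nonzero local sections of $L^{-q}$ have support of dimension $\le q$. Then every map $L\to K$ of negative degree is zero, and every morphism $L\to K$ in $D(X)$ is represented by a unique chain map. In particular, a quasi-isomorphism of pure complexes is an isomorphism.

*Proof.* Maps of sheaves do not enlarge supports, which gives the first claim. Since $K$ is a bounded complex of injectives, morphisms to it in $D(X)$ are homotopy classes of chain maps. All homotopies vanish by the first claim. ∎

## 2. Projective schemes

In this section all schemes are projective over $k$, and $M$ is coherent unless stated otherwise.

A *flag* in $M$ is a chain of coherent subsheaves
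$$M=F^0\supset F^1\supset\cdots,\qquad \dim(M/F^q)<q.$$
Think of $F^q$ as the sections vanishing on a thickened $(q-1)$-skeleton. The termwise intersection of two flags is a flag, so flags are directed by reverse inclusion. Those with $F^q=0$ for $q>\dim M$ are cofinal. Define
$$T_q^i(M)=\varinjlim_F H^i(X,F^q/F^{q+1})^*,\qquad W^{-q}(M)=T^q_q(M).\tag{1}$$
The transposes of the connecting maps
$$H^{q-1}(X,F^{q-1}/F^q)\to H^q(X,F^q/F^{q+1})$$
make $W(M)$ a complex, with differential $\delta$. Inverse images of flags under maps of sheaves are flags, so $T^i_q$ and $W$ are contravariant $k$-linear functors.

Two facts are immediate from the definition:

**(∗)** $T^i_q(M)=0$ if $\dim M<q$. Every element of $T^i_q(M)$ comes from a quotient of $M$ of dimension $\le q$, namely $M/F^{q+1}$.

**Lemma 2.**

1. An exact sequence $0\to M'\to M\to M''\to0$ gives a long exact sequence
$$\cdots\to T_q^i(M'')\to T_q^i(M)\to T_q^i(M')\to T_q^{i-1}(M'')\to\cdots.$$
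2. A morphism $f:X\to Y$ gives natural, transitive maps $T_q^i(M)\to T_q^i(f_*M)$ commuting with $\delta$. They are bijective if $f$ is finite.
3. $T^i_q=0$ for $i\ne q$.

*Proof.* 1. A flag in $M$ induces flags in $M'$ and $M''$, and the graded pieces form short exact sequences. Dualization and filtered colimits are exact, so it suffices to show that the induced flags are cofinal.

Every flag in $M''$ is induced by its inverse image. Given an eventually zero flag $G$ in $M'$, put $I_q=\operatorname{Ann}(M'/G^q)$. Then $F^q=I_q^nM$ is a flag in $M$. By Artin–Rees, $F^q\cap M'\subset I_qM'\subset G^q$ for all $q$ when $n$ is large.

2. If $F$ is a flag, so is $f_*F$, because $f_*M/f_*F^q\subset f_*(M/F^q)$. The map $f^{-1}f_*M\to M$ respects the filtrations. It therefore induces transitive maps
$$H^i(Y,f_*F^q/f_*F^{q+1})\to H^i(X,F^q/F^{q+1})$$
which commute with connecting maps. Transpose and pass to the limit.

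If $f$ is finite, the displayed maps are bijective. Moreover, every flag $G$ in $f_*M$ contains some $f_*F$: take $F^q=I_qM$, where $I_q=\operatorname{Ann}(f_*M/G^q)$.

3. By (∗) we may assume $\dim M=q$. The scheme-theoretic support of $M$ has a finite map to $\mathbb P^q$, so by part 2 we may assume $X=\mathbb P^q$. The case $q=0$ is trivial. Otherwise choose an injection $\mathcal O(-m)^r\to M$ whose cokernel has dimension $<q$. By part 1 and (∗), we may assume that $M$ is a line bundle.

Now the flags with $F^{q+1}=0$ and $F^q=M(-E)$, where $E$ is an effective divisor of large degree, are cofinal. A negative line bundle on $\mathbb P^q$ has cohomology only in degree $q$. ∎

For a line bundle $M$ on $\mathbb P^q$, the monomial pairing [Ha, III.5.1] identifies $H^q(M(-E))^*$ with $\operatorname{Hom}(M(-E),\mathcal O(-q-1))$. So the last step also gives, naturally in $M$,
$$W^{-q}(M)\cong\operatorname{Hom}\bigl(M,\mathcal O(-q-1)\otimes k(\mathbb P^q)\bigr).\tag{2}$$

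**The complex.** By parts 1 and 3 of Lemma 2, each $W^{-q}$ is exact. We define $K_X$ to be the complex of injective quasi-coherent sheaves with
$$\operatorname{Hom}(M,K_X)=W(M).$$
Concretely, for any projective embedding, $K_X$ is the sheafification of the complex of graded modules $\bigoplus_mW(\mathcal O_X(-m))$. Clearly $K_{\operatorname{Spec}k}=k$.

**The trace.** Part 2 of Lemma 2 gives natural chain maps $\operatorname{Hom}(M,K_X)\to\operatorname{Hom}(f_*M,K_Y)$. Apply them to the inclusions of the coherent subsheaves of $K_X^{-q}$. Since $f_*$ commutes with filtered colimits, we obtain transitive chain maps
$$\operatorname{Tr}_f:f_*K_X\to K_Y.$$
For finite $f$, the lemma says that $K_X$ represents $M\mapsto\operatorname{Hom}(f_*M,K_Y)$. This is (c) for projective schemes.

**Cellular homology.** A finite flag has a spectral sequence
$$E_1^{q,j}=H^{q+j}(X,F^q/F^{q+1})\Rightarrow H^{q+j}(X,M).$$
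Dualize, and take the limit over flags with $F^q=0$ for $q>\dim X$. By part 3 of Lemma 2, only the row $j=0$ remains, and it is $W(M)$. Thus, naturally in $M$,
$$H^{-q}\operatorname{Hom}(M,K_X)\cong H^q(X,M)^*.\tag{3}$$
For $q=0$ this is induced by the transposes of $H^0(X,M)\to H^0(X,M/F^1)$, that is, by $\operatorname{Tr}_\pi$.

**Proposition 3.** $K_X$ is residual. Moreover, $K_{\mathbb P^n}$ is a resolution of $\mathcal O(-n-1)[n]$.

*Proof.* Write $K_X^{-q}=\bigoplus_xJ(x)^{(\mu_x)}$. Fix $x$, and give $Z=\overline{\{x\}}$ its reduced structure. If $\mu_x\ne0$, then $\mathcal O_Z$ embeds in $K_X^{-q}$, and (∗) forces $\dim x=q$.

Suppose $\dim x=q$. Apply (c) to $Z\subset X$ and to a finite map $Z\to\mathbb P^q$, and use (2). This gives
$$k(x)^{(\mu_x)}\cong(K_Z^{-q})_x\cong\operatorname{Hom}_{k(\mathbb P^q)}\bigl(k(x),k(\mathbb P^q)\bigr).$$
Hence $\mu_x=1$.

By (3), $\mathcal H^{-q}(K_{\mathbb P^n})$ is the sheaf associated to $\bigoplus_mH^q(\mathbb P^n,\mathcal O(-m))^*$. This is $\mathcal O(-n-1)$ for $q=n$ and zero otherwise. For closed $X\subset\mathbb P^n$, (c) now gives
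$$\mathcal H^{-q}(K_X)\cong\mathcal Ext^{n-q}_{\mathbb P^n}(\mathcal O_X,\mathcal O(-n-1)),$$
which is coherent. ∎

**Proposition 4.** For $f:X\to Y$ and $M\in D^b_c(X)$, the map $\theta_f(M)$ is an isomorphism.

*Proof.* First let $Y=\operatorname{Spec}k$. By truncation we may assume that $M$ is a sheaf. The trace gives maps
$$\operatorname{Hom}_{D(X)}(M[q],K_X)\to H^q(X,M)^*,$$
compatible with long exact sequences. They are bijective for $q\le0$ by (3).

The $m$-th powers of the homogeneous coordinates embed $M$ in $M(m)^r$, which has no higher cohomology for large $m$. By (3), both sides vanish on $M(m)^r$ for $q>0$. Dimension shifting proves bijectivity for all $q$.

For general $f$, apply this case to $X$ and $Y$. Transitivity of traces shows that
$$\operatorname{Hom}_{D(X)}(M,K_X)\to\operatorname{Hom}_{D(Y)}(Rf_*M,K_Y)$$
is bijective, both sides being $H^0(X,M)^*$. Replace $M$ by the shifts of $M\otimes f^*\mathcal O(-m)$. It follows that the cone $C\in D^b_c(Y)$ of $\theta_f(M)$ has $H^i(Y,C(m))=0$ for all $i,m$. If $C$ were nonzero, some twist of its lowest cohomology sheaf would have a nonzero section. So $C=0$. ∎

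## 3. Arbitrary schemes: proof of (a), (b) and (c)

Suppose a morphism $f$ of projective schemes is an isomorphism over an open set $V$. Over $V$, the map $\theta_f(\mathcal O)$ is just $\operatorname{Tr}_f$. By Proposition 4 and Lemma 1, $\operatorname{Tr}_f$ is an isomorphism of complexes over $V$.

**Gluing the complexes.** A *chart* of $X$ is an open set $U\subset X$ with an open immersion into a projective scheme $\bar U$. Charts cover $X$.

Given finitely many charts, let $U=\bigcap U_i$, and take the scheme-theoretic closure of $U$ in $\prod\bar U_i$. Each projection from this closure is an isomorphism over $U$, because graphs of maps to projective schemes are closed. The traces of the projections therefore identify the complexes $K_{\bar U_i}|_U$.

For two charts this defines a transition isomorphism. For three charts, the triple closure maps to the three double closures, and transitivity of traces gives the cocycle condition. The complexes $K_{\bar U}|_U$, over all charts, thus glue to a complex $K_X$. It is residual by Proposition 3, which proves (a).

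**Gluing the traces.** Let $f:X\to Y$ and $x\in X$. For any chart $V\ni f(x)$ there is a chart $U\ni x$ such that $f(U)\subset V$ and $f|_U$ extends to $\bar f:\bar U\to\bar V$. Indeed, take the closure of a graph.

For reasons of support, $\operatorname{Tr}_{\bar f}$ maps $K_X(x)$ to $K_Y(f(x))$ if $\dim x=\dim f(x)$, and to zero otherwise. Define $\operatorname{Tr}_f$ on $K_X(x)$ to be this map.

Two choices $\bar f_1,\bar f_2$ induce a map between the double closures which commutes with the projections. So transitivity makes the definition independent of choices. Composable morphisms have composable extensions, so these traces are again transitive. An open immersion induces the identity on each $K(x)$.

**Projective morphisms.** The remaining assertions of (b) are local on $Y$, and it suffices to prove duality for sheaves $M$. Let $Y$ be affine and $X\subset\mathbb P^n_Y$ closed. The closure of $X$ in $\mathbb P^n\times\bar Y$ gives an extension $\bar f$ with $\bar f^{-1}(Y)=X$. Coherent sheaves on $X$ extend to this closure, so (b) follows by restriction from §2.

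This covers finite morphisms. For these, $\theta_f(\mathcal O_X)$ is the map in (c). Regard its target as a complex on $X$. Its terms are injective, because $\mathcal Hom(f_*\mathcal O_X,-)$ is right adjoint to an exact functor. It is pure, because locally on $Y$ it embeds in a finite sum of copies of $K_Y$. Lemma 1 now gives (c).

**Proper morphisms.** Let $f$ be proper and $Y$ affine. For a closed subscheme $Z\subset X$, let $g:Z'\to Z\subset X$ be given by Chow's lemma. Then (b) holds for $g$ and $fg$.

An element $\alpha\in K_X(x)$ is killed by a power of $\mathfrak m_x$. By (c) it lies in $K_Z(x)$ for some thickening $Z$ of $\overline{\{x\}}$. Since $Z'\to Z$ is an isomorphism near $x$, we have $\alpha=\operatorname{Tr}_g\beta$ for some $\beta$. Hence
$$\operatorname{Tr}_f\delta\alpha=\operatorname{Tr}_{fg}\delta\beta=\delta\operatorname{Tr}_{fg}\beta=\delta\operatorname{Tr}_f\alpha.$$

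For duality, induct on $\dim M$, and let $Z$ be the scheme-theoretic support of $M$. Put $N=g^*M$. The identity
$$\theta_{fg}(N)=\theta_f(Rg_*N)\circ Rf_*\theta_g(N)$$
shows that $\theta_f(Rg_*N)$ is invertible. The cone of $M\to Rg_*N$ has coherent cohomology sheaves of dimension $<\dim M$, so $\theta_f$ is invertible on it by induction. Hence $\theta_f(M)$ is invertible. This proves (b). ∎

## 4. Étale maps and differential forms

**Proof of (d).** Let $u\in U$ and $x=g(u)$. The algebra $\widehat{\mathcal O}_u$ is finite free over $\widehat{\mathcal O}_x$; write $\operatorname{tr}$ for its algebra trace. For $\alpha\in K_X(x)$, define $\rho_g(\alpha)_u\in K_U(u)$ by
$$\operatorname{Tr}_g\bigl(b\,\rho_g(\alpha)_u\bigr)=\operatorname{tr}(b)\,\alpha\qquad(b\in\widehat{\mathcal O}_u).\tag{4}$$
We must show that (4) has a unique solution and gives an isomorphism of complexes. Both claims are local. So let $X=\operatorname{Spec}A$, and let $U$ be open in $\operatorname{Spec}B$, with $B$ finite free over $A$. By (c),
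$$K_B=\operatorname{Hom}_A(B,K_A)=\operatorname{Hom}_A(B,A)\otimes_AK_A.$$
The summand at $u$ is $\operatorname{Hom}_{\widehat{\mathcal O}_x}(\widehat{\mathcal O}_u,K_X(x))$. So (4) has a unique solution, the $u$-component of $\operatorname{tr}_{B/A}\otimes\alpha$. This expression commutes with $\delta$.

The trace form of a finite étale algebra is perfect. Checking after completion, we see that $\operatorname{tr}_{B/A}$ freely generates $\operatorname{Hom}_A(B,A)$ over $U$. Thus $\rho_g$ is an isomorphism. Its transitivity follows from (4) and the transitivity of both kinds of trace. ∎

**Proof of (e).** By (d) and Proposition 3, $K_X$ resolves $\omega_X[n]$ for an invertible sheaf $\omega_X$. It remains to identify $\omega_X$ canonically with $\Omega^n_X$.

Call a closed point $x$ *separable* if $k(x)/k$ is separable. At such a point $\mathfrak m_x/\mathfrak m_x^2=\Omega^1_X\otimes k(x)$. Part (c) and the Koszul resolution of $k(x)$ give
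$$k(x)^*=\operatorname{Hom}(k(x),K_X^0)=\operatorname{Ext}^n(k(x),\omega_X)=\operatorname{Hom}_{k(x)}\bigl(\Omega^n_X\otimes k(x),\,\omega_X\otimes k(x)\bigr).$$
The last identification is independent of the regular parameters, as in [Ha, proof of III.7.11]. Let $c_x$ be the isomorphism of fibres corresponding to the nonzero functional $\operatorname{tr}_{k(x)/k}$.

The $c_x$ commute with étale pullback. Indeed Koszul resolutions do, and (4) takes $\operatorname{tr}_{k(x)/k}$ to $\operatorname{tr}_{k(u)/k}$.

We claim that there is a unique isomorphism $c:\Omega^n_X\to\omega_X$ with fibres $c_x$. Uniqueness holds because $X$ is reduced and separable points are dense. Existence is therefore local, and étale pullback reduces it to $X=\mathbb A^n$. There both sheaves are trivial, so we can choose $c$ with the correct fibre at the origin.

Given a separable point $x$, choose a finite separable extension $k'/k$ with $|k'|>2$ such that $x$ lifts to a $k'$-rational point. Pull $c$ back to $c'$ along the étale map $\mathbb A^n_{k'}\to\mathbb A^n$. Every isomorphism $\Omega^n\to\omega$ on $\mathbb A^n_{k'}$ is a scalar multiple of $c'$. So the affine group over $k'$ acts on $c'$, via (d), through a character. Translations are commutators, since $|k'|>2$, so they fix $c'$. Hence $c'$ has the correct fibre at every $k'$-rational point, and $c$ has the correct fibre at $x$. ∎

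**The summands in terms of forms.** Suppose $k$ is perfect, $\dim x=q$, and $\sigma:k(x)\to\widehat{\mathcal O}_x$ is a coefficient field over $k$. Each map $k(x)\to\mathcal O_x/\mathfrak m_x^j$ spreads out to a finite morphism from an open part of a thickening of $\overline{\{x\}}$ to a smooth variety with function field $k(x)$. Apply (c) and (e), and take the union over $j$. This gives the description used in [Y1, Y3]:
$$K_X(x)\cong\operatorname{Hom}^{\mathrm{cont}}_{k(x),\sigma}\bigl(\widehat{\mathcal O}_x,\Omega^q_{k(x)/k}\bigr).$$

## 5. Differential operators: proof of (f)

We characterize $D^\vee$ by integration by parts. Let $\xi=(x_q,\dots,x_0)$ be a chain of specializations with $\dim x_i=i$. Every point $x$ is the first point $x_q$ of such a chain. Writing $\delta_{xy}:K_X(x)\to K_X(y)$ for the components of $\delta$, put
$$\operatorname{Res}_\xi=\operatorname{Tr}_\pi\circ\,\delta_{x_1x_0}\circ\cdots\circ\delta_{x_qx_{q-1}}:K_X(x)\to k.$$

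**Lemma 5.** $\operatorname{Res}_\xi$ does not vanish on any nonzero $\mathcal O_{X,x}$-submodule $S\subset K_X(x)$.

*Proof.* Give $Z=\overline{\{x\}}$ its reduced structure. By (c), $K_Z$ is a subcomplex of $K_X$, and $K_Z(x)\cong k(x)$ is the socle of $K_X(x)$. So $S\supset K_Z(x)$.

If $q=0$, then $K_Z(x)=k(x)^*$ and $\operatorname{Res}_\xi$ is evaluation at $1$, which is nonzero.

If $q>0$, let $y=x_{q-1}$. The kernel of $\delta_{xy}$ on $K_Z(x)$ is $\mathcal H^{-q}(K_Z)_y$, which is finitely generated over $\mathcal O_{Z,y}$. The fraction field $k(x)$ of this one-dimensional domain is not finitely generated over it. Hence $\delta_{xy}(S)$ is a nonzero $\mathcal O_{X,y}$-submodule of $K_X(y)$, and we conclude by induction. ∎

For a section $\phi$ of $\mathcal Hom(M,K_X^{-q})$ near $x$, and $m\in M_x$, put
$$\langle\phi,m\rangle_\xi=\operatorname{Res}_\xi(\phi_x(m)).$$
These numbers, for all $x$, $\xi$ and $m$, determine $\phi$. Indeed, if they vanish, Lemma 5 shows that each $\phi_x$ has zero image, and a section of $K_X^{-q}$ is determined by its germs at points of dimension $q$. There is therefore at most one map of graded sheaves $D^\vee$ satisfying
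$$\langle D^\vee\phi,m\rangle_\xi=\langle\phi,Dm\rangle_\xi\quad\text{for all }\phi,m,\xi.\tag{5}$$

**Existence.** Let $P$ be the $d$-th infinitesimal neighbourhood of the diagonal of $X$. Its projections $p_1,p_2:P\to X$ are finite and are the identity on underlying spaces.

By definition [EGA, 16.8], a local differential operator $E:\mathcal O_X\to K_X^{-q}$ of order $\le d$ is the composite of $p_2^*$ with a unique linear map $p_{1*}\mathcal O_P\to K_X^{-q}$. By (c), there is thus a unique local section $e$ of $K_P^{-q}$ with
$$E(b)=\operatorname{Tr}_{p_1}\bigl(p_2^*(b)\,e\bigr).$$
Put $\varepsilon(E)=\operatorname{Tr}_{p_2}(e)$. Then, for $a\in\mathcal O_X$,
$$\varepsilon(E\circ a)=a\,\varepsilon(E),\qquad \varepsilon(\delta\circ E)=\delta\,\varepsilon(E),\qquad \operatorname{Res}_\xi\varepsilon(E)=\operatorname{Res}_\xi E(1).\tag{6}$$
The first two identities hold because $E\circ a$ and $\delta\circ E$ correspond to $p_2^*(a)e$ and $\delta e$. For the third, each $\operatorname{Tr}_{p_i}$ commutes with every $\delta_{xy}$ and with the trace to $k$. So both sides equal $\operatorname{Res}_\xi(e)$, computed on $P$.

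Now define
$$(D^\vee\phi)(m)=\varepsilon\bigl(b\mapsto\phi(D(bm))\bigr).$$
The three identities (6) say, respectively, that this is $\mathcal O_X$-linear in $m$, that $D^\vee$ is a chain map, and that (5) holds. In particular property 2 holds, and $D^\vee$ does not depend on $d$.

**The other properties.** Uniqueness in (5) gives properties 3 and 4, and additivity in $D$. Consequently $[D^\vee,a]=-[D,a]^\vee$ for local functions $a$, and induction on $d$ gives property 1. Finally,
$$\langle D^{\vee\vee}\mathrm{ev}_m,\phi\rangle_\xi=\langle\mathrm{ev}_m,D^\vee\phi\rangle_\xi=\langle D^\vee\phi,m\rangle_\xi=\langle\phi,Dm\rangle_\xi=\langle\mathrm{ev}_{Dm},\phi\rangle_\xi.$$
Hence $D^{\vee\vee}\mathrm{ev}_m=\mathrm{ev}_{Dm}$, which is property 5. ∎

## 6. Comparison with $\pi^!k$: proof of (g)

Statement (g) refers to the pseudofunctor $f^!$ on $D^+_c$ of [RD, VII.3] and [Co, Ch. 3]. We use the following standard properties of it, in this section only.

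- For proper $f$, it is right adjoint to $Rf_*$, with transitive counits $t_f$.
- For étale $g$, it is $g^*$, and the counits commute with étale base change.
- The counit of a finite étale map is given by the algebra trace.

For projective $X$, let $\zeta_X:K_X\to\pi^!k$ be adjoint to $\operatorname{Tr}_\pi$. By Proposition 4, it induces a bijection on morphisms from every $\mathcal O(-m)[i]$. Its cone therefore vanishes, as in the proof of that proposition.

By transitivity, these isomorphisms carry $\operatorname{Tr}_f$ to $t_f$ for maps of projective schemes. They thus respect the transition maps of §3, and give compatible local isomorphisms on any $X$. These glue uniquely, because $\mathcal Ext^i(K_X,K_X)=0$ for $i<0$ by Lemma 1. This defines $\zeta_X$.

For proper $f$, Lemma 1 lets us regard $t_f$ as a chain map $f_*K_X\to K_Y$. Its equality with $\operatorname{Tr}_f$ is local on $Y$. For projective $f$, it follows by restriction from $\bar f$. In general, write $\alpha=\operatorname{Tr}_g\beta$ as in §3. Then
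$$t_f\alpha=t_{fg}\beta=\operatorname{Tr}_{fg}\beta=\operatorname{Tr}_f\alpha.$$

For étale $g$, the identification $g^*=g^!$ gives a second isomorphism of complexes $\rho'_g:g^*K_X\to K_U$. Over a closed subscheme of $X$ that is finite over $k$, the map $g$ is finite étale. Such subschemes exhaust $K_X^0$ by (c). The listed properties therefore show that $\rho'_g$ satisfies (4) at closed points.

Thus the chain automorphism $h=\rho'_g\rho_g^{-1}$ is the identity in degree zero. It preserves each summand $K_U(u)$, so $\operatorname{Res}_\xi\circ(h-1)=0$ for every $\xi$. Lemma 5 gives $h=1$. This completes the proof of the theorem. ∎

By (g) and Lemma 1, any residual complex identified with $\pi^!k$ in $D(X)$ is canonically isomorphic to $K_X$ as a complex. This applies to the Cousin complex of $\pi^!k$, to the complex of [Y1] on reduced schemes (identified with $\pi^!k$ in Sastry's appendix there), and to the complex of [Y3].

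## References

- [Be] P. Berthelot, *D-modules arithmétiques II*, Mém. Soc. Math. France 81 (2000).
- [Co] B. Conrad, *Grothendieck Duality and Base Change*, Lecture Notes in Math. 1750 (2000).
- [dJ] A. J. de Jong, *Dual differential operator*, Stacks Project Blog, May 2021.
- [EGA] A. Grothendieck and J. Dieudonné, *Éléments de géométrie algébrique IV₄*, Publ. Math. IHÉS 32 (1967).
- [Ga] P. Gabriel, *Des catégories abéliennes*, Bull. Soc. Math. France 90 (1962).
- [Ha] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.
- [Hu] I-C. Huang, *An explicit construction of residual complexes*, J. Algebra 225 (2000).
- [Ji] A. Jiang, *Grothendieck duality via diagonally supported sheaves*, arXiv:2303.16086.
- [JKL] C. Ji, C. Kothari, O. Li, S. Makarova, S. Sahai and S. Venkatesh, *Duality of differential operators and algebraic de Rham cohomology*, arXiv:2409.14322.
- [LNS] J. Lipman, S. Nayak and P. Sastry, *Pseudofunctorial behavior of Cousin complexes on formal schemes*, arXiv:math/0310032.
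- [Ne] A. Neeman, *The Grothendieck duality theorem via Bousfield's techniques and Brown representability*, J. Amer. Math. Soc. 9 (1996).
- [No] M. Nori, *Constructible sheaves*, in *Algebra, Arithmetic and Geometry (Mumbai, 2000)*, 2002.
- [OSY] M. Ornaghi, S. Singh and A. Yekutieli, *Rigid dualizing complexes over commutative rings and their functorial properties*, arXiv:2402.07150.
- [RD] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20 (1966), with an appendix by P. Deligne.
- [Sa1] P. Sastry, *Residues and duality for algebraic schemes*, Compositio Math. 101 (1996).
- [Sa2] P. Sastry, *Duality for Cousin complexes*, arXiv:math/0401166.
- [Sc] P. Scholze, *Lectures on Condensed Mathematics*, arXiv:2605.03658.
- [St] *The Stacks Project*, cited by tag.
- [We] A. Weil, *Zur algebraischen Theorie der algebraischen Funktionen*, J. Reine Angew. Math. 179 (1938).
- [Y1] A. Yekutieli, *An explicit construction of the Grothendieck residue complex*, Astérisque 208 (1992), with an appendix by P. Sastry.
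- [Y2] A. Yekutieli, *Traces and differential operators over Beilinson completion algebras*, Compositio Math. 99 (1995).
- [Y3] A. Yekutieli, *Residues and differential operators on schemes*, Duke Math. J. 95 (1998); arXiv:alg-geom/9602011.
- [YZ] A. Yekutieli and J. J. Zhang, *Rigid dualizing complexes on schemes*, arXiv:math/0405570.
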